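# A short proof of Wieler's theorem on Smale spaces and inverse limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wieler characterized irreducible Smale spaces with totally disconnected local stable sets as inverse limits of maps satisfying two metric axioms. We give a short, self-contained proof. The required map is the shift on the forward itineraries of finitely many bump functions, and its metric is a weighted supremum. Both axioms follow from one estimate. The proof uses no Markov partitions, resolving maps or path metrics, and it does not need irreducibility.

## 1. Statements and background

All spaces are nonempty, and $B(x,r)$ denotes a closed ball. We use the definitions of [9].

For a homeomorphism $f$ of a compact metric space $(X,d)$, put
$$X^s(x,c)=\{y: d(f^nx,f^ny)\le c\ \ \forall n\ge0\},\qquad X^u(x,c)=\{y: d(f^{n}x,f^{n}y)\le c\ \ \forall n\le0\}.$$
The system is a *Smale space* if there are $c,\epsilon_X>0$ and $0<\lambda<1$ such that:

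- **(S1)** $d(f^ny,f^nz)\le\lambda^nd(y,z)$ for all $x$, all $y,z\in X^s(x,c)$ and all $n\ge0$;
- **(S2)** $d(f^{-n}y,f^{-n}z)\le\lambda^nd(y,z)$ for all $x$, all $y,z\in X^u(x,c)$ and all $n\ge0$;
- **(S3)** if $d(x,y)\le\epsilon_X$, then $X^s(x,c)\cap X^u(y,c)$ is a single point, denoted $[x,y]$.

It is *irreducible* if it is non-wandering and has a dense orbit. It has *totally disconnected local stable sets* if every $X^s(x,c)$ is totally disconnected. Any smaller radius gives the same condition, because $f^n$ embeds $X^s(x,c)$ in $X^s(f^nx,\lambda^nc)$.

A continuous surjection $g$ of a compact metric space $(Y,\delta)$ *satisfies Axioms 1 and 2* if there are $\beta>0$, an integer $K\ge1$ and $0<\gamma<1$ such that:

- **Axiom 1.** If $\delta(v,w)\le\beta$, then $\delta(g^Kv,g^Kw)\le\gamma^K\delta(g^{2K}v,g^{2K}w)$.
- **Axiom 2.** $g^K(B(g^Kv,\epsilon))\subseteq g^{2K}(B(v,\gamma\epsilon))$ for all $v\in Y$ and $0<\epsilon\le\beta$.

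We write the inverse limit as the space of full orbits,
$$\hat Y=\{(x_n)_{n\in\mathbb Z}\in Y^{\mathbb Z}: x_{n+1}=g(x_n)\},\qquad (\hat gx)_n=x_{n+1}.$$
The $n$th coordinate in [9] is our $x_{-n}$. Wieler's metric on $\hat Y$ is
$$\hat\delta(x,y)=\sum_{k=0}^{K-1}\gamma^{-k}\sup_{j\ge0}\gamma^j\delta(x_{-k-j},y_{-k-j}).$$
It induces the product topology, since $\gamma^j\to0$ and the positive coordinates are continuous functions of $x_0$.

**Theorem A.** *If $(Y,\delta,g)$ satisfies Axioms 1 and 2, then $(\hat Y,\hat\delta,\hat g)$ is a Smale space with totally disconnected local stable sets. It is irreducible if and only if $g$ is non-wandering and has a dense forward orbit.*

**Theorem B.** *Every Smale space $(X,d,f)$ with totally disconnected local stable sets is topologically conjugate to $(\hat Y,\hat\delta,\hat g)$ for some $(Y,\delta,g)$ satisfying Axioms 1 and 2. One can prescribe any $\gamma\in(\lambda,1)$ and have equality in Axiom 1.*

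### Previous results

Williams [11] represented expanding attractors as inverse limits of branched manifolds. Wieler [9, 10] proved Theorem A, and the first sentence of Theorem B for irreducible $X$. Later work, such as [2, 3, 4], quotes her theorem in that form. I know of no other proof.

Theorem B is the hard direction. Wieler starts from Putnam's theorem [8] on $s$-resolving covers by shifts of finite type. She uses the degree of such a cover to build a Markov partition whose rectangles are clopen in the stable direction. She then collapses the stable slices of the rectangles. The quotient is metrized by an infimum over chains of equivalence classes, which have to be enlarged near the boundary of the partition. The metric properties, the continuity of the induced map and Axiom 2 are each checked separately near and away from that boundary. In the arXiv version of [9], several of these steps are only outlined.

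### What is new

The main contribution is the proof of Theorem B in Section 2. We construct one map $\Phi:X\to\mathbb R^m$ and let $Y$ be the set of sequences $(\Phi(f^nx))_{n\ge0}$, with the shift map and a weighted supremum metric. The metric properties, compactness and continuity are then immediate. What remains is two short lemmas. The argument also removes the irreducibility hypothesis, so $X$ may have wandering points, and it gives equality in Axiom 1.

Two ingredients have precedents. The coordinates of $\Phi$ are analogues of the transversally locally constant, or pattern-equivariant, functions of tiling theory [6, 7]. Weighted suprema along orbits were used by Fathi [5] and Artigue [1] to adapt metrics to expansive maps, and Artigue obtains exact scaling in this way.

Section 3 proves Theorem A. It is a condensed form of Wieler's argument and includes the verifications that are omitted or cited in the arXiv version of [9]. Neither section uses any outside result beyond elementary topology.

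## 2. Proof of Theorem B

We first record two consequences of the definition of a Smale space.

**(F1)** *If $d(f^jx,f^jy)\le c$ for all integers $j\le n$, then $d(f^jx,f^jy)\le c\lambda^{n-j}$ for all $j\le n$. In particular, if $d(f^jx,f^jy)\le c$ for all $j\in\mathbb Z$, then $x=y$.*

This is (S2) applied to $f^nx$ and $f^ny$.

**(F2)** *The bracket is continuous, and there is $0<r\le\min(\epsilon_X,c/3)$ such that*
$$d(x,y)\le r\quad\Longrightarrow\quad[x,y]\in X^s(x,c/3)\cap X^u(y,c/3).$$

Indeed, by (S3) the bracket has a closed graph, so it is continuous by compactness. Since $[x,x]=x$, uniform continuity puts $[x,y]$ within $c/3$ of both $x$ and $y$ when $d(x,y)$ is small. Now apply (S1) and (S2).

### 2.1. Bump functions that depend only on the future

Let $|\cdot|$ be the maximum norm on $\mathbb R^m$. The next lemma is the only place where total disconnectedness is used.

**Lemma 1.** *There are a continuous map $\Phi:X\to\mathbb R^m$ and constants $\eta,L>0$ such that:*

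*(a) if $|\Phi(x)-\Phi(y)|<1$, then $d(x,y)\le r$;*

*(b) if $n\ge0$ and $d(f^jx,f^jy)\le\eta$ for $0\le j\le n$, then $|\Phi(x)-\Phi(y)|\le L\lambda^n$.*

*Proof.* Each coordinate of $\Phi$ will be a tent function in the unstable direction times the indicator of a clopen set in the stable direction.

Fix $p\in X$. On $B(p,r)$ define the continuous maps
$$s(x)=[p,x]\in X^s(p,c),\qquad u(x)=[x,p]\in X^u(p,c).$$
If $s(x)=u(x)=p$, then $p\in X^u(x,c)\cap X^s(x,c)$, so $x=p$. By compactness there is therefore $t>0$ such that, for $x\in B(p,r)$,
$$s(x),u(x)\in B(p,t)\quad\Longrightarrow\quad d(x,p)<r/2.$$
The compact metric space $X^s(p,c)$ is totally disconnected, so it has a relatively clopen subset $C$ with $p\in C\subseteq B(p,t)$. Put
$$A=s^{-1}(C),\qquad T=\{x\in A: d(u(x),p)\le t\}.$$
The set $A$ is clopen in $B(p,r)$. Hence $T$ is compact, and it lies in the set $\{x\in A:d(x,p)<r/2\}$, which is open in $X$. Choose $0<\eta_p\le c/3$ so that $B(x,\eta_p)\subseteq A$ for all $x\in T$. Define
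$$\varphi_p(x)=\begin{cases}2\max\{0,\;1-d(u(x),p)/t\},&x\in A,\\ 0,&x\notin A.\end{cases}$$
Then $\varphi_p(p)=2$, and $\varphi_p$ vanishes off $T$.

Suppose that $d(f^jx,f^jy)\le\eta_p$ for $0\le j\le n$. We claim that
$$|\varphi_p(x)-\varphi_p(y)|\le (2c/t)\lambda^n.\tag{1}$$
If neither point is in $T$, the left side is zero. Otherwise both points are in $A$. Using (F2), compare the orbits of $u(x)$ and $u(y)$ with that of $p$ in the past, and with those of $x$ and $y$ in the future. This gives
$$d(f^ju(x),f^ju(y))\le\begin{cases}c/3+c/3,&j\le0,\\ c/3+\eta_p+c/3,&0\le j\le n.\end{cases}$$
Both bounds are at most $c$, so $d(u(x),u(y))\le c\lambda^n$ by (F1). This proves (1). It also shows that $\varphi_p$ is continuous, since for fixed $x$ and $n$ the hypothesis of (1) holds for all $y$ near $x$.

Choose $p_1,\dots,p_m$ such that the open sets $\{\varphi_{p_i}>1\}$ cover $X$, and let $\Phi=(\varphi_{p_1},\dots,\varphi_{p_m})$. Then (b) holds with $\eta=\min_i\eta_{p_i}$ and with $L$ the largest of the $m$ constants $2c/t$. For (a), choose $i$ with $\varphi_{p_i}(x)>1$. Then $\varphi_{p_i}(y)>0$, so both $x$ and $y$ are within $r/2$ of $p_i$. ∎

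### 2.2. The space $Y$ and the conjugacy

Fix $\gamma\in(\lambda,1)$. Give the compact space $\Phi(X)^{\{0,1,2,\dots\}}$ the metric
$$\delta(v,w)=\sup_{n\ge0}\gamma^n|v_n-w_n|,$$
which induces the product topology. Define
$$\pi(x)=(\Phi(f^nx))_{n\ge0},\qquad Y=\pi(X),$$
and let $g$ be the left shift. The maps $\pi$ and $g$ are continuous, and $g\pi=\pi f$. Thus $Y$ is compact and $g$ maps $Y$ onto $Y$.

The map
$$\omega:X\to\hat Y,\qquad\omega(x)=(\pi f^nx)_{n\in\mathbb Z},$$
is continuous and satisfies $\omega f=\hat g\omega$. It is injective by Lemma 1(a) and (F1). Given $y\in\hat Y$ and $k\ge0$, choose $x$ with $\pi f^{-k}x=y_{-k}$. Then $\omega(x)$ and $y$ agree in all coordinates $n\ge-k$. So the compact set $\omega(X)$ is dense in $\hat Y$, and hence equals $\hat Y$. Thus $\omega$ is a conjugacy.

### 2.3. The two axioms

For $x,y\in X$ and $n,k\in\mathbb Z$, put
$$\rho_n(x,y)=|\Phi(f^nx)-\Phi(f^ny)|,\qquad \Delta_k(x,y)=\sup_{n\ge k}\gamma^n\rho_n(x,y).$$
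Then $\Delta_k$ is nonincreasing in $k$, and
$$\Delta_k(x,y)=\gamma^k\,\delta(\pi f^kx,\pi f^ky).\tag{2}$$
Choose $K\ge1$ with $c\lambda^K\le\eta$. Since $\lambda<\gamma$, there is an integer $M\ge3K$ such that
$$L\lambda^{N-3K}\le\gamma^{N+K}\quad\text{for all }N\ge M.\tag{3}$$
Set $\beta=\gamma^M$.

The idea of the next lemma is that, for two very close points on one local unstable set, the early terms of the supremum are dominated by a later term.

**Lemma 2.** *If $\delta(\pi x,\pi y)\le\beta$, then there is $z\in X$ with*
$$\pi f^Kz=\pi f^Ky\qquad\text{and}\qquad\Delta_{-K}(x,z)=\Delta_{2K}(x,z).$$

*Proof.* Let $N$ be the least $n\ge0$ with $\rho_n(x,y)\ge1$, and let $N=\infty$ if there is none. Since $\delta(\pi x,\pi y)\le\gamma^M$, we have $N\ge M$. By Lemma 1(a),
$$d(f^nx,f^ny)\le r\le c/3\quad\text{for }0\le n<N.\tag{4}$$
In particular, (F2) gives a point
$$z=[y,x]\in X^s(y,c/3)\cap X^u(x,c/3).\tag{5}$$

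For all $n\ge K$ we have $d(f^ny,f^nz)\le c\lambda^n\le\eta$. Lemma 1(b), applied to arbitrarily long orbit segments, gives $\Phi(f^nz)=\Phi(f^ny)$ for all $n\ge K$. This is the first assertion.

By (4) and (5), $d(f^nx,f^nz)\le c$ for all integers $n<N$. If $N=\infty$, then $z=x$ by (F1), and the second assertion is trivial. Otherwise (F1) gives
$$d(f^nx,f^nz)\le c\lambda^K\le\eta\quad\text{for all }n\le N-1-K.$$
Let $-K\le n\le2K-1$. The orbits of $f^nx$ and $f^nz$ are then $\eta$-close at the times $0,\dots,N-3K$. By Lemma 1(b) and (3),
$$\gamma^n\rho_n(x,z)\le\gamma^{-K}L\lambda^{N-3K}\le\gamma^N\le\gamma^N\rho_N(x,z).$$
The last step uses $\rho_N(x,z)=\rho_N(x,y)\ge1$. Since $N\ge2K$, deleting the terms with $-K\le n\le 2K-1$ does not change the supremum $\Delta_{-K}(x,z)$. ∎

For $x,y,z$ as in Lemma 2, we have $\Delta_k(x,z)=\Delta_k(x,y)$ for $k\ge K$. Monotonicity in $k$ therefore gives
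$$\Delta_{-K}(x,z)=\Delta_K(x,y)=\Delta_{2K}(x,y)\le\Delta_0(x,y)=\delta(\pi x,\pi y).\tag{6}$$
Both axioms can be read off from (6).

**Axiom 1.** Let $v=\pi x$ and $w=\pi y$ satisfy $\delta(v,w)\le\beta$. By (2), the equality $\Delta_K(x,y)=\Delta_{2K}(x,y)$ says that
$$\delta(g^Kv,g^Kw)=\gamma^K\delta(g^{2K}v,g^{2K}w).$$

**Axiom 2.** Let $\delta(g^Kv,w)\le\epsilon\le\beta$. Write $v=\pi f^{-K}x$ and $w=\pi y$, so that $\delta(\pi x,\pi y)\le\epsilon$. Take $z$ from Lemma 2 and put $v'=\pi f^{-K}z$. Then
$$g^{2K}v'=\pi f^Kz=\pi f^Ky=g^Kw,$$
and by (2) and (6),
$$\delta(v,v')=\gamma^K\Delta_{-K}(x,z)\le\gamma^K\epsilon\le\gamma\epsilon.$$
Thus $g^Kw\in g^{2K}(B(v,\gamma\epsilon))$. This completes the proof of Theorem B. ∎

## 3. Proof of Theorem A

Now let $(Y,\delta,g)$ be any system satisfying Axioms 1 and 2, with constants $\beta,K,\gamma$. For a pair $x,y\in\hat Y$, write
$$a_n=\delta(x_n,y_n),\qquad D_n=\sup_{j\ge0}\gamma^ja_{n-j},\qquad E_n=\sum_{k=0}^{K-1}\gamma^{-k}D_{n-k}=\hat\delta(\hat g^nx,\hat g^ny).$$
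Directly from these definitions,
$$\gamma^ja_{n-j}\le E_n\le K\gamma^{-K}\sup_{i\le n}a_i\qquad(j\ge0).\tag{7}$$
We need three observations.

**(i)** *If $a_n\le\beta$ for all $n\ge k$, then $a_n=0$ for all $n\ge k+K$.*

For $n\ge k+K$, Axiom 1 gives $a_n\le\gamma^Ka_{n+K}$. So $\sup_{n\ge k+K}a_n$ is at most $\gamma^K$ times itself.

**(ii)** *If $a_{-K}=0$, then $E_n=\gamma^nE_0$ for all $n\ge0$.*

For $n\ge-K$ we have $a_n=0$, so $D_n=\max(a_n,\gamma D_{n-1})=\gamma D_{n-1}$. Hence $E_n=\gamma E_{n-1}$ for $n\ge1$.

**(iii)** *If $a_n\le\beta$ for all $n\le0$, then $E_{-n}\le\gamma^nE_0$ for all $n\ge0$.*

Axiom 1 gives $a_{n-K}\le\gamma^Ka_n$ for all $n\le0$, and hence $D_{n-K}\le\gamma^KD_n$ for all $n\le 0$. For these $n$, cancelling the common terms of the two sums gives
$$E_{n-1}-\gamma E_n=\gamma^{1-K}(D_{n-K}-\gamma^KD_n)\le0.$$

### 3.1. The Smale space conditions

Take $\lambda=\gamma$ and $c=\gamma^{2K}\beta/2$. By (7), $E_n\le2c$ implies $a_{n-j}\le\beta$ for $0\le j\le2K$.

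Two points in one set $\hat Y^s(\cdot,c)$ have $E_n\le2c$ for $n\ge0$, and hence $a_n\le\beta$ for $n\ge-2K$. By (i) they have $a_{-K}=0$, and (ii) gives (S1). Two points in one set $\hat Y^u(\cdot,c)$ have $a_n\le\beta$ for $n\le0$, and (iii) gives (S2). Two points in $\hat Y^s(x,c)\cap\hat Y^u(y,c)$ have $a_n\le\beta$ for all $n$, so they are equal by (i). This is the uniqueness in (S3).

For existence, choose $0<t\le c/2$ such that
$$\delta(v,w)\le t\quad\Longrightarrow\quad\delta(g^iv,g^iw)\le\frac{\gamma^Kc}{2K}\quad\text{for }K\le i\le2K.$$
Set $\epsilon_{\hat Y}=\gamma^{2K}t$, and suppose that $\hat\delta(x,y)\le\epsilon_{\hat Y}$. By (7), the point $v_2=x_{-2K}$ lies in $B(y_{-2K},t)$. Given $v_j\in B(y_{-jK},t)$, Axiom 2 provides
$$v_{j+1}\in B(y_{-(j+1)K},t)\quad\text{with}\quad g^{2K}v_{j+1}=g^Kv_j.$$
Hence there is a full orbit $z\in\hat Y$ with $z_{K-jK}=g^Kv_j$ for all $j\ge2$.

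Every $n\le0$ has the form $i-jK$ with $j\ge2$ and $K\le i\le2K$. Then $z_n=g^iv_j$ and $y_n=g^iy_{-jK}$, so $\delta(z_n,y_n)\le\gamma^Kc/(2K)$. By (7), $z\in\hat Y^u(y,c/2)$. It follows that $\hat\delta(z,x)\le c/2+t\le c$. Since $z_{-K}=x_{-K}$, observation (ii) gives $z\in\hat Y^s(x,c)$. This proves (S3).

### 3.2. Total disconnectedness

Let $F$ be a fibre of $g^K$. For each $v\in F$, choose $v'$ with $g^Kv'=v$. If $v,w\in F$ and $\delta(v',w')\le\beta$, then Axiom 1 gives $\delta(v,w)\le\gamma^K\delta(g^Kv,g^Kw)=0$. So the chosen points are $\beta$-separated, and $F$ is finite by compactness.

As shown in Section 3.1, every $y\in\hat Y^s(x,c)$ has $y_{-K}=x_{-K}$, and so $y_0=x_0$. Thus $y\mapsto(y_{-jK})_{j\ge0}$ is a continuous injection of $\hat Y^s(x,c)$ into $\prod_{j\ge0}g^{-jK}\{x_0\}$. This is a product of finite sets, so $\hat Y^s(x,c)$ is totally disconnected.

### 3.3. Irreducibility

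This part is standard. Call a continuous self-map $h$ of a compact metric space *transitive* if, for all nonempty open $U,V$, there is $n\ge1$ with $U\cap h^{-n}V\ne\emptyset$.

A transitive map is non-wandering, as we see by taking $U=V$. It also has a dense forward orbit: apply Baire's theorem to the dense open sets $\bigcup_{n\ge1}h^{-n}V$, with $V$ ranging over a countable base.

Conversely, let $h$ be non-wandering with a dense orbit, either forward or two-sided. This orbit visits both $U$ and $V$. So for some $k\ge0$, one of the open sets $U\cap h^{-k}V$ and $V\cap h^{-k}U$ is nonempty. Call it $W$. Apply the non-wandering property to $W$, then to the resulting nonempty set $W\cap h^{-n_1}W$, and so on. This yields $n>k$ and $w\in W$ with $h^nw\in W$. In the first case, $w\in U\cap h^{-(n+k)}V$. In the second, $h^kw\in U\cap h^{-(n-k)}V$. So $h$ is transitive.

It remains to show that $g$ is transitive if and only if $\hat g$ is. The coordinate projections $q_k:\hat Y\to Y$ are surjective, and
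$$q_k^{-1}U\cap\hat g^{-n}q_k^{-1}V=q_k^{-1}(U\cap g^{-n}V).$$
Moreover, $x_k$ continuously determines all later coordinates of $x$. So any two nonempty open subsets of $\hat Y$ contain sets $q_k^{-1}U$ and $q_k^{-1}V$ respectively, with a common $k$ and with $U,V$ nonempty and open. The equivalence follows, and Theorem A is proved. ∎
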